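# Tangencies for Real Polynomial Diffeomorphisms of Maximal Entropy: A Short Proof

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

The quadratic map $t\mapsto a-t^2$ of the line has entropy $\log 2$ exactly when $a\ge2$. It is expanding on its set of bounded orbits except at the Ulam–von Neumann parameter $a=2$, where the critical orbit lands on a fixed point at one end of that set. Bedford and Smillie [BS] found the counterpart of this picture for the Hénon family, and for polynomial diffeomorphisms of $\mathbf R^2$ of any degree. The critical point becomes a quadratic tangency, and the endpoint becomes a one-sided saddle. Our purpose is to give a short proof of their theorem.

Let $f$ be a polynomial diffeomorphism of $\mathbf R^2$ of degree $d\ge2$. We assume throughout that $f$ has *maximal entropy*, that is, $h_{top}(f)=\log d$. Let $K$ be the union of the bounded orbits. The first result concerns periodic points.

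**Theorem 1** [BS]. *Suppose that $f$ has maximal entropy.*

1. *All periodic points of $f$ are saddles.*
2. *The multipliers at a point of period $n$ satisfy $|\lambda^s|<d^{-n}$ and $|\lambda^u|>d^n$.*
3. *For each $n\geq1$, $f^n$ has precisely $d^n$ fixed points.*

A saddle $p$ is called *$u$ one-sided* if $K$ meets just one of the two branches of the real curve $W^u(p)-\{p\}$. The term *$s$ one-sided* refers in the same way to $W^s(p)$. The main theorem describes how hyperbolicity can fail.

**Theorem 2** [BS]. *Suppose that $f$ has maximal entropy and that $K$ is not a hyperbolic set. Then there are saddles $p,q\in K$, possibly equal, such that:*

1. *$W^u(p)$ and $W^s(q)$ have a tangency with contact of order exactly 2.*
2. *The point $p$ is $s$ one-sided, and the point $q$ is $u$ one-sided.*

*In addition:*

3. *$f|_K$ is not expansive.*

The proof in [BS] rests on the theory of quasi-expansion of [BS8]. That theory supplies limits of parametrized unstable manifolds, the local varieties they define, homogeneous parametrizations, and a stratification of $K$ by pairs of orders of vanishing. The central step is to show that the singular strata are finite. This is done in [BS, §3], one stratum at a time, by examining the ways in which folded stable and unstable arcs can lie in a box. Later, Bedford, Guerini and Smillie [BGS] showed that a quasi-hyperbolic map without tangencies is hyperbolic, and Bedford and Dujardin [BD] gave further geometric criteria for hyperbolicity. These criteria apply to complex maps, and they do not assert that there is a quadratic tangency between one-sided saddles.

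The simplification here comes from treating the unstable parametrizations alone, without pairing them with the stable ones. The points where they vanish to the highest order form a hyperbolic set (Proposition 3.1). The stable manifolds of this set are therefore ordinary graphs, and one application of Rouché's theorem proves finiteness (Theorem 3.3). We then find two nearby points which lie on the same stable and the same unstable manifold. They violate expansivity, and their backward iterates merge to give the tangency. We never need to know whether the limit curves are smooth or how they are arranged.

No result of [BS], [BS8], [BGS] or [BD] is assumed, but several ideas are borrowed. The normalized family of §2, the order of vanishing, and the principle that maximal order gives hyperbolicity come from [BS8]. Lemmas 4.1 and 4.2 are versions of [BS8, Theorem 7.3], and the passage from a finite singular set to a tangency corresponds to [BS8, Theorem 8.10]. The use of roots of unity in Proposition 3.4 follows [BS]. So does the plan of covering a one-sided set by finitely many stable arcs, which for basic sets goes back to Newhouse and Palis [NP].

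The facts we quote are listed in §1. Theorem 2 is proved in §§2–4. Theorem 1 is not needed for this, and we derive it from §2 in §5. We do not discuss the further results of [BS, §5] on the topology of $K$ and the location of the one-sided points.

## §1. Background

We extend $f$ to $\mathbf C^2$, and from now on stable and unstable manifolds are complex. A holomorphic map is called *real* if it commutes with complex conjugation. The letter $C$ denotes constants which may change from line to line.

By Friedland and Milnor [FM], a polynomial diffeomorphism of $\mathbf R^2$ with positive entropy is conjugate, by a real polynomial diffeomorphism, to a map
$$f=f_1\circ\cdots\circ f_m,\qquad f_j(z,w)=(w,P_j(w)-a_jz),\qquad a_j\neq0,\quad d_j=\deg P_j\ge2.\tag{1.1}$$
The degree $d_1\cdots d_m$ of this map is minimal in its conjugacy class, and its logarithm bounds the entropy. In our case it therefore equals $d$, and we may assume that $f$ has the form (1.1). Exchanging the coordinates puts $f^{-1}$ in the same form, so everything we prove applies to $f^{-1}$ as well. Also by [FM], $f^n$ has $d^n$ fixed points in $\mathbf C^2$, counted with multiplicity.

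Let $K^\pm\subset\mathbf C^2$ be the closed sets of points with bounded forward/backward orbits. We use the following standard facts (see [BS1]). The function
$$G=\lim_{n\to\infty}d^{-n}\log^+|f^n|$$
is continuous and plurisubharmonic, and $G\circ f=d\cdot G$. It vanishes exactly on $K^+$ and is pluriharmonic elsewhere. For large $R$, each $f_j$ maps $V^+=\{|w|\ge\max(|z|,R)\}$ into itself, and $K^--V^+$ is bounded. On $V^+$ the second coordinate of $f_j$ is a constant multiple of $w^{d_j}(1+O(1/|w|))$. Taking logarithms and summing along the orbit gives
$$G(z,w)=\log|w|+c_0+O(1/|w|)\qquad\text{on }V^+.\tag{1.2}$$
In particular, each set $K^-\cap\{G\le c\}$ is compact.

The entropy hypothesis enters only through the following theorem of Bedford, Lyubich and Smillie, which is also the starting point of [BS].

**Theorem 1.1** [BLS, Theorem 10.1]. *If $f$ has maximal entropy, then $K^+\cap K^-$ is contained in $\mathbf R^2$, and so equals $K$. The saddle points are dense in $K$.*

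If $p$ is a saddle of period $\ell$, then $W^u(p)$ is the image of a real injective holomorphic immersion $\xi_p:\mathbf C\to K^-$ with
$$\xi_p(0)=p,\qquad f^\ell\xi_p(\zeta)=\xi_p(\lambda^u\zeta).$$
This *uniformization* is unique up to a real scaling of $\zeta$, and $\xi_p(\mathbf R)$ is the real unstable manifold. Distinct saddles have disjoint unstable manifolds, and $p$ is the only periodic point of $W^u(p)$. The same remarks apply to stable manifolds.

Finally, we use the Stable Manifold Theorem (see [S]) in the following form. Let $X\subset\mathbf R^2$ be a compact hyperbolic set with one-dimensional bundles $E^s$ and $E^u$. There is $\theta<1$ such that the local stable manifolds $W^s_{loc}(x)\subset K^+$ satisfy
$$\operatorname{diam}f^nW^s_{loc}(x)\le C\theta^n\qquad(x\in X,\ n\ge0).\tag{1.3}$$
Let $(u,s)$ be real affine coordinates centered at $x_0\in X$ in which $E^s_{x_0}$ is the $s$-axis. There is $\rho>0$ such that, for $x\in X$ near $x_0$, the manifold $W^s_{loc}(x)$ contains a graph $\{u=\gamma_x(s):|s|<\rho\}$ through $x$. We have $\gamma_{x_0}'(0)=0$, and $\gamma_x\to\gamma_{x_0}$ uniformly as $x\to x_0$. The functions $\gamma_x$ are holomorphic and real, because $f$ is.

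## §2. A Compact Family of Curves

Call a real holomorphic map $\phi:\mathbf C\to K^-$ *admissible* if
$$0\in\phi^{-1}(K)\subset\mathbf R.$$
Each $\xi_p$ is admissible. Indeed, if $\xi_p(\zeta)\in K\subset\mathbf R^2$, then $\xi_p(\bar\zeta)=\xi_p(\zeta)$, and so $\bar\zeta=\zeta$.

If $\phi$ is admissible, then $g=G\circ\phi$ is continuous and subharmonic, with $g(0)=0$ and $g(\bar\zeta)=g(\zeta)$. Off the real axis it is positive and harmonic. By the maximum principle and Liouville's theorem,
$$M_\phi(r)=\max_{|\zeta|\le r}g(\zeta)$$
increases strictly and continuously from $0$ to $\infty$. Thus a unique positive scaling of $\zeta$ achieves the normalization $M_\phi(1)=1$. Let $\Phi$ be the set of normalized admissible maps, with the topology of locally uniform convergence.

**Proposition 2.1.** *We have $M_\phi(r)\le41r$ for all $\phi\in\Phi$ and $r\ge1$. The space $\Phi$ is compact.*

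**Proof.** Transferring the area mean value property from the disk to the upper half plane, we have
$$\int_{\operatorname{Im}\zeta>0}\frac{4\,g(\zeta)}{|\zeta+i|^4}\,dA=\pi g(i).$$
Since $|\zeta+i|\le3$ when $|\zeta|\le2$, symmetry gives $\int_{|\zeta|\le2}g\,dA\le41\pi g(i)$. The sub-mean value inequality on disks of radius 1 then yields $M_\phi(1)\le41g(i)$. This holds for every admissible map, and in particular for $\phi(r\zeta)$. By Harnack's inequality in the half plane,
$$M_\phi(r)\le41g(ir)\le41r\,g(i)\le41r.$$

Since the sets $K^-\cap\{G\le c\}$ are compact, $\Phi$ is locally uniformly bounded. A limit $\phi$ is a real map into $K^-$ with $\phi(0)\in K$ and $M_\phi(1)=1$. In each half plane $G\circ\phi$ is harmonic, nonnegative and, by symmetry, not identically zero. It is therefore positive there, and $\phi\in\Phi$. ∎

For $\phi\in\Phi$ and $n\in\mathbf Z$ the map $f^n\circ\phi$ is admissible. Hence there are unique $T^n\phi\in\Phi$ and $\lambda_n=\lambda_n(\phi)>0$ with
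$$f^n\phi(\zeta)=(T^n\phi)(\lambda_n\zeta).\tag{2.1}$$
The number $1/\lambda_n$ is the solution of $M_\phi(r)=d^{-n}$, so it depends continuously on $\phi$. By uniqueness, the maps $T^n$ are the iterates of a homeomorphism $T$ of $\Phi$, and $\lambda_{-n}(\phi)=1/\lambda_n(T^{-n}\phi)$. Since $M_{T^n\phi}(\lambda_n)=d^n$, Proposition 2.1 gives
$$\lambda_n\ge\max(1,d^n/41),\qquad\lambda_{-n}\le\min(1,41d^{-n})\qquad(n\ge0).\tag{2.2}$$
The derivatives of the maps in $\Phi$ are uniformly bounded on each disk, so
$$|f^{-n}\phi(\zeta)-f^{-n}\phi(\zeta')|\le C_r\,d^{-n}|\zeta-\zeta'|\qquad(|\zeta|,|\zeta'|\le r,\ n\ge0).\tag{2.3}$$

**Lemma 2.2.** *If $\phi\in\Phi$ and $\phi(0)\in W^u(p)$ for a saddle $p$, then $\phi=\xi_p\circ h$ for a real entire function $h$.*

**Proof.** Let $\ell$ be the period of $p$. By (2.3), $f^{-\ell n}\phi\to p$ uniformly on any given disk. For large $n$ the map $f^{-\ell n}\phi$ therefore sends this disk into the local unstable manifold of $p$, where $\xi_p^{-1}$ is holomorphic. Thus $h=\xi_p^{-1}\circ\phi$ is defined and holomorphic on every disk. It is real because $\phi$ and $\xi_p$ are. ∎

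Let $\Psi^u\subset\Phi$ be the closure of the set of normalized uniformizations $\xi_p$, of which there are two for each saddle $p$. This set is compact and $T$-invariant. Since the saddles are dense, every point of $K$ is $\phi(0)$ for some $\phi\in\Psi^u$. We write $\Psi^s$ and $S$ for the corresponding family and homeomorphism constructed from $f^{-1}$.

No $\phi\in\Psi^u$ is constant, so we may write
$$\phi(\zeta)=\phi(0)+v(\phi)\zeta^k+O(\zeta^{k+1}),\qquad v(\phi)\in\mathbf R^2-\{0\}.$$
We call $k$ the *order* of $\phi$. The order is $T$-invariant. It is upper semicontinuous, and hence bounded on $\Psi^u$. By (2.1),
$$Df^n\,v(\phi)=\lambda_n^k\,v(T^n\phi)\qquad(n\in\mathbf Z).\tag{2.4}$$
The vectors $v(\phi)$ are bounded, by Cauchy's estimates. Applying (2.2) and (2.4) to both $f$ and $f^{-1}$, we obtain:

**Corollary 2.3.** *At each point of $K$ there are nonzero real tangent vectors $v^u$ and $v^s$ such that $|Df^{-n}v^u|\le Cd^{-n}$ and $|Df^nv^s|\le Cd^{-n}$ for $n\ge0$.*

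## §3. Points of Maximal Order

In this section $k$ is the largest order of an element of $\Psi^u$. We let $\Lambda\subset\Psi^u$ be the set of elements of order $k$, and we put
$$X=\{\phi(0):\phi\in\Lambda\}.$$
The sets $\Lambda$ and $X$ are nonempty, compact and invariant. If $k=1$, then $X=K$.

**Proposition 3.1.** *$X$ is a hyperbolic set, with one-dimensional stable and unstable bundles.*

**Proof.** On $\Lambda$ the vector $v(\phi)$ is continuous and nonzero, so its length is bounded above and below. Complete $e(\phi)=v(\phi)/|v(\phi)|$ to a positively oriented orthonormal frame $(e,e^\perp)$. By (2.4), the matrix of $Df^n$ with respect to the frames at $\phi$ and $T^n\phi$ has the form
$$\begin{pmatrix}\alpha_n(\phi)&\beta_n(\phi)\\0&\delta_n(\phi)\end{pmatrix},\qquad|\alpha_n|\ge d^n/C\quad(n\ge0).$$

The vector $v^s$ at $\phi(0)$ given by Corollary 2.3 is contracted, so it is not a multiple of $e(\phi)$. Its nonzero second component is multiplied by $\delta_n(\phi)$ under $Df^n$. Hence $\delta_n(\phi)\to0$ for every $\phi\in\Lambda$. By compactness, there is $N$ such that each $\phi$ satisfies $|\delta_n(\phi)|<1/2$ for some $1\le n\le N$. Since $\delta_n$ is multiplicative along orbits, we may cut an orbit into blocks of this kind and conclude that $|\delta_n|\le C2^{-n/N}$.

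The series
$$\sigma=-\sum_{n\ge0}\frac{\delta_n}{\alpha_{n+1}}\;\beta_1\circ T^n$$
converges uniformly on $\Lambda$, and it satisfies $\alpha_1\sigma+\beta_1=\delta_1\cdot(\sigma\circ T)$. Thus $\sigma e+e^\perp$ spans a continuous invariant line field, transverse to $e$, on which $Df^n$ acts by the factor $\delta_n$. This is a hyperbolic splitting over $\Lambda$. Its two lines consist of the vectors which tend to zero in forward and in backward time, respectively. They therefore depend only on $\phi(0)$, and the splitting descends to $X$. ∎

The following elementary fact will show that when $k\geq 2$, the stable manifolds of $X$ cannot lie side by side.

**Lemma 3.2.** *Let $k\ge2$. Let $A$ and $B$ be holomorphic and zero-free near the disk $\{|\zeta|\le r\}$, and positive on $[-r,r]$. If $|B|<|\zeta^kA|$ on the boundary circle, then $\zeta^kA+B$ has a non-real zero in the disk.*

**Proof.** Take the holomorphic $k$-th roots of $A$ and $B$ which are positive on $[-r,r]$. By Rouché's theorem, the equation
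$$\zeta A^{1/k}(\zeta)=e^{i\pi/k}B^{1/k}(\zeta)$$
has a solution in the disk, and this is a zero of $\zeta^kA+B$. At a real point the left side of the equation is real, and the right side is not. ∎

**Theorem 3.3.** *If $k\ge2$, then $X$ is finite.*

**Proof.** Fix $\phi_0\in\Lambda$. Choose real affine coordinates $(u,s)$ centered at $\phi_0(0)$ in which $E^s$ is the $s$-axis and $v(\phi_0)=(1,0)$. For $\phi=(u_\phi,s_\phi)\in\Lambda$ near $\phi_0$, let $u=\gamma_\phi(s)$, $|s|<\rho$, be the stable graph through $\phi(0)$. Since $\phi$ has order $k$, we have
$$u_\phi-\gamma_\phi\circ s_\phi=\zeta^kA_\phi$$
with $A_\phi$ real and holomorphic near the origin, and $A_{\phi_0}(0)=1$.

Choose $r>0$ so that the inequalities
$$|s_\phi|<\rho,\qquad|A_\phi-1|<1/2\qquad\text{on }\{|\zeta|\le r\}$$
hold for $\phi=\phi_0$. By uniform convergence on the boundary circle and the maximum principle, they hold for all $\phi$ in a neighborhood $\mathcal N$ of $\phi_0$ in $\Lambda$. Shrink $\mathcal N$ so that also $|\gamma_\phi-\gamma_\chi|<r^k/2$ for all $\phi,\chi\in\mathcal N$.

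We claim that *for any $\phi,\chi\in\mathcal N$, the graphs of $\gamma_\phi$ and $\gamma_\chi$ intersect.* Otherwise $\gamma_\phi-\gamma_\chi$ has no zeros. Exchanging $\phi$ and $\chi$ if necessary, we may suppose that it is positive on $(-\rho,\rho)$. Then Lemma 3.2 applies to $A=A_\phi$ and $B=(\gamma_\phi-\gamma_\chi)\circ s_\phi$, and gives a non-real zero $\zeta_0$ of
$$\zeta^kA+B=u_\phi-\gamma_\chi\circ s_\phi.$$
The point $\phi(\zeta_0)\in K^-$ lies on the local stable manifold of $\chi(0)$, so it belongs to $K$. This contradicts the admissibility of $\phi$ and proves the claim.

By the claim and (1.3), the set $\{f^n\phi(0):\phi\in\mathcal N\}$ has diameter at most $2C\theta^n$. Cover $\Lambda$ by finitely many such neighborhoods, say $L$ of them. Then $X=f^nX$ is covered by $L$ sets of arbitrarily small diameter, so it has at most $L$ points. ∎

**Proposition 3.4.** *If $k\ge2$, then $k=2$, and every point of $X$ is a $u$ one-sided saddle.*

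**Proof.** Let $\phi\in\Lambda$ and $q=\phi(0)$. Since $X$ is finite, invariant and hyperbolic, $q$ is a saddle. By Lemma 2.2, $\phi=\xi_q\circ h$, where $h(\zeta)=c\zeta^k+\cdots$ with $c\ne0$. Replacing $\xi_q(\zeta)$ by $\xi_q(-\zeta)$ if necessary, we may assume that $c>0$. Then $h=H^k$ near the origin, where $H$ is a real local biholomorphism fixing $0$.

The set $E=\xi_q^{-1}(K)\subset\mathbf R$ satisfies $\lambda^uE=E$. It is not $\{0\}$, for otherwise $G\circ\xi_q$ would be harmonic across the origin and would have a strict minimum there. So $E$ contains nonzero numbers $t$ which are arbitrarily small. For any sufficiently small such $t$, and any $k$-th root $\tau$ of $t$, we have
$$\phi(H^{-1}(\tau))=\xi_q(t)\in K.$$
Since $\phi$ is admissible, $\tau$ must be real. All the $k$-th roots of $t$ can be real only if $k=2$ and $t>0$. Thus $E$ has no negative elements near $0$, and by invariance under $(\lambda^u)^2$ it has none at all. ∎

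We define the *singular sets* by
$$\mathcal C^{u}=\{\phi(0):\phi\in\Psi^{u},\ \phi'(0)=0\},\qquad \mathcal C^{s}=\{\psi(0):\psi\in\Psi^{s},\ \psi'(0)=0\}.$$
Thus $\mathcal C^u$ is empty if $k=1$ and equals $X$ if $k=2$. Applying this section to $f$ and to $f^{-1}$, we have:

**Corollary 3.5.** *Every element of $\Psi^u$ or $\Psi^s$ has order at most 2. The sets $\mathcal C^u$ and $\mathcal C^s$ are finite and invariant, and they consist of $u$ one-sided and $s$ one-sided saddles, respectively. If $K$ is not hyperbolic, then both are nonempty.*

## §4. Tangencies and Expansivity

We first show that a tangency must originate in $\mathcal C^s$ and must be quadratic. We then construct one.

**Lemma 4.1.** *Let $q$ be a saddle, and let $v\ne0$ be tangent to $W^s(q)$ at a point $x\in K$. If $Df^{-n}v\to0$ as $n\to+\infty$, then $x\in W^u(p)$ for some $p\in\mathcal C^s$. In particular, the unstable manifold of a saddle outside $\mathcal C^s$ is nowhere tangent to $W^s(q)$.*

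**Proof.** Choose $\psi\in\Psi^s$ with $\psi(0)=x$. By Lemma 2.2 for $f^{-1}$, the vector $\psi'(0)$ is a multiple of $v$, possibly zero. By (2.1) and (2.2) for $f^{-1}$,
$$|(S^n\psi)'(0)|\le|Df^{-n}\psi'(0)|\to0.$$
Since $\Psi^s$ is compact, every limit point of $f^{-n}x=(S^n\psi)(0)$ lies in $\mathcal C^s$. An orbit which approaches a finite invariant set eventually follows one of its cycles, so $x\in W^u(p)$ for some $p\in\mathcal C^s$. The last assertion follows because tangent vectors to unstable manifolds tend to zero in backward time, and distinct saddles have disjoint unstable manifolds. ∎

Let $q$ be a saddle of period $\ell$, and put $F=f^\ell$. Let $\eta$ uniformize $W^s(q)$, so that $F\eta(t)=\eta(\mu t)$ with $0<|\mu|<1$. Choose a holomorphic function $u$ near $q$, with nonvanishing differential, whose zero set is a local stable manifold of $q$. We scale $\eta$ so that this local manifold contains $D=\eta(\{|t|\le1\})$.

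**Lemma 4.2.** *If $\phi\in\Psi^u$ and $\phi(0)\in D$, then $u\circ\phi$ vanishes at the origin to order at most 2.*

**Proof.** Suppose that $u\circ\phi=O(\zeta^3)$. For $n\ge0$, the functions $u$ and $u\circ F^n$ define the same smooth curve near $\phi(0)$, so $u\circ T^{\ell n}\phi=O(\zeta^3)$ as well. Any limit $\chi\in\Psi^u$ of a subsequence of $T^{\ell n}\phi$ then satisfies $\chi(0)=q$ and $u\circ\chi=O(\zeta^3)$. By Lemma 2.2, $\chi=\xi_q\circ h$ with $h(0)=0$. Since $W^u(q)$ and $W^s(q)$ are transverse at $q$, the function $u\circ\xi_q$ has a simple zero at the origin. Hence $h=O(\zeta^3)$, and $\chi$ has order at least 3, contrary to Corollary 3.5. ∎

**Proof of Theorem 2.** Since $K$ is not hyperbolic, Corollary 3.5 gives $\phi\in\Psi^u$ with $\phi'(0)=0$, and $q=\phi(0)\in\mathcal C^u$ is a $u$ one-sided saddle. We use the notation above for this $q$. By Lemma 4.2, $u\circ\phi$ has a zero of order exactly 2 at the origin.

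Write $\phi=\lim\phi_j$, where $\phi_j$ is a normalized uniformization of the unstable manifold of a saddle $q_j$. Then $q_j\to q$. The two normalized uniformizations of $W^u(q)$ have nonzero derivative at the origin, whereas $\phi_j'(0)\to0$. So for large $j$ we have $q_j\ne q$ and, since $\mathcal C^s$ is finite, $q_j\notin\mathcal C^s$. By Lemma 4.1, the zeros of $u\circ\phi_j$ are simple. By Hurwitz's theorem, $u\circ\phi_j$ therefore has two *distinct* zeros $a_j,b_j\to0$. Since $\phi_j$ is injective,
$$x_j=\phi_j(a_j)=\eta(s_j),\qquad y_j=\phi_j(b_j)=\eta(t_j)$$
are distinct points of $K^-\cap K^+=K$. They tend to $q$ within its local stable manifold, so $s_j,t_j\to0$.

For all $n\ge0$ we have
$$|f^{-n}x_j-f^{-n}y_j|\le C|a_j-b_j|,\qquad|f^nx_j-f^ny_j|\le C|s_j-t_j|.$$
The first inequality is (2.3), and the second follows from $F\eta(t)=\eta(\mu t)$. Both right sides tend to zero as $j\to\infty$, so $f|_K$ is not expansive. This proves (3).

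Now we move the pair away from $q$. We may assume that $|t_j|\le|s_j|\le1$, and in particular $s_j\ne0$. Choose $n_j\ge0$ with
$$|\mu|<|\mu^{-n_j}s_j|\le1,$$
and put $\chi_j=T^{-\ell n_j}\phi_j$. By (2.1) and (2.2), there are numbers $0<\kappa_j\le1$ such that
$$\chi_j(\kappa_ja_j)=\eta(\mu^{-n_j}s_j),\qquad\chi_j(\kappa_jb_j)=\eta(\mu^{-n_j}t_j).$$
Both of these points lie in $D$. Pass to a subsequence so that $\chi_j\to\chi\in\Psi^u$. By the choice of $n_j$, the point $x=\chi(0)$ belongs to $D-\{q\}$. The function $u\circ\chi_j$ has two distinct zeros tending to the origin, so $u\circ\chi$ vanishes there to order at least 2. By Lemma 4.2, the order is exactly 2.

The point $x\in W^s(q)-\{q\}$ is not periodic, so it is not in $\mathcal C^u$, and $\chi'(0)\ne0$. Thus $\chi$ is a regular curve near the origin, and it has contact of order 2 with $W^s(q)$ at $x$. By (2.3), $Df^{-n}\chi'(0)\to0$. Lemma 4.1 now gives $x\in W^u(p)$ for some $p\in\mathcal C^s$, and this saddle is $s$ one-sided. By Lemma 2.2, $\chi$ parametrizes $W^u(p)$ near $x$. Since $x\in K$ is real, the real curves have the same contact there. This proves (1) and (2). ∎

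## §5. Multipliers of Periodic Points

In [BS] the strict inequalities of Theorem 1 are deduced from the fact that $K$ is a Cantor set. We show instead that equality would make an injective map periodic.

**Lemma 5.1.** *Let $\phi:\mathbf C\to K^-$ be real and holomorphic, and suppose that $G\circ\phi=c|\operatorname{Im}\zeta|$ with $c>0$. Then the second coordinate $w(\zeta)$ of $\phi$ has period $\omega=2\pi/c$.*

**Proof.** By (1.2) and the boundedness of $K^--V^+$, we have
$$|w(\zeta)|=e^{c|\operatorname{Im}\zeta|-c_0}+O(1)\qquad\text{on }\mathbf C.$$
On a half plane $\operatorname{Im}\zeta>\tau_0$ we may therefore write $w=e^{-ic\zeta-c_0+L}$, where $L$ is holomorphic and $\operatorname{Re}L=O(e^{-c\operatorname{Im}\zeta})$. The gradient estimate for harmonic functions gives the same bound for $L'$ when $\operatorname{Im}\zeta>\tau_0+1$. Hence
$$w(\zeta+\omega)-w(\zeta)=w(\zeta)\left(e^{L(\zeta+\omega)-L(\zeta)}-1\right)$$
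is bounded there. By symmetry it is bounded on the conjugate half plane, and $w$ itself is bounded on the strip in between. By Liouville's theorem the difference is constant. The constant is zero because $w$ is bounded on $\mathbf R$. ∎

**Proof of Theorem 1.** Let $p\in\mathbf C^2$ have period $n$. Then $p\in K$, and by Corollary 2.3 the matrix $Df^n(p)$ has one eigenvalue of modulus at least $d^n$ and one of modulus at most $d^{-n}$. This proves (1). All the complex fixed points of $f^n$ are thus real and of multiplicity one, which gives (3).

For (2) it suffices, by symmetry, to exclude $|\lambda^u|=d^n$. In that case $g=G\circ\xi_p$ satisfies $g(id^n)=d^ng(i)$. Since $g$ is positive and harmonic in the upper half plane, it has a Herglotz representation
$$g(\zeta)=\operatorname{Im}\zeta\left(c+\int_{\mathbf R}\frac{d\nu(t)}{|\zeta-t|^2}\right),\qquad c\ge0,\quad\nu\ge0.$$
The ratio $g(i\tau)/\tau$ is strictly decreasing in $\tau>0$ unless $\nu=0$. So $g=c|\operatorname{Im}\zeta|$ with $c>0$, and by Lemma 5.1 the second coordinate of $\xi_p$ has period $2\pi/c$.

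The first coordinate of $\xi_p$ is the second coordinate of $f_1^{-1}\circ\xi_p$, which uniformizes an unstable manifold of
$$f_1^{-1}\circ f\circ f_1=f_2\circ\cdots\circ f_m\circ f_1.$$
This map again has the form (1.1). Its Green function is $d_1^{-1}G\circ f_1$, because $\log|f_1(x)|=d_1\log|x|+O(1)$ for $x\in V^+$. By Lemma 5.1, the first coordinate of $\xi_p$ has period $2\pi d_1/c$. Then $\xi_p$ itself has period $2\pi d_1/c$, which contradicts its injectivity. ∎
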